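\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vect}{vec}
\newcommand{\convd}{\stackrel{\mathcal D}{\to}}
\newcommand{\convP}{\stackrel{P}{\to}}
\newcommand{\ii}{\mathrm{i}}

\title{A short proof of the $\chi^2$-limit for a nearest neighbour independence test with categorical response}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H\"ormann and Strenger-Galvis have shown that their nearest neighbour test of independence between a categorical variable and a covariate in a separable metric space has an asymptotic $\chi^2$-distribution under the null hypothesis. We give a short and elementary proof of this theorem. Once the sample is sorted by nearest neighbour distance, the leading term of the statistic is a martingale in which each increment involves a single earlier observation. This yields the covariance matrix, its invertibility and the normal limit together, and it requires no assumption on the degrees of the nearest neighbour graph. By a separate counting argument we show that the theorem's condition on mutual nearest neighbours is always satisfied.
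\end{abstract}

\section{Introduction}\label{sec:introduction}
Consider a response $Y$ with values in $\{1,\ldots,K\}$ and a covariate $X$ in a separable metric space. This paper is concerned with the large sample behaviour of a test for
$$
\mathcal H_0\colon\ \text{$X$ is independent of $Y$.}
$$

Building on \cite{chatterjee} and \cite{azadkia}, \cite{hsg} measure the dependence of $Y$ on $X$ through the contingency table which cross-classifies the label of each observation with the label of its nearest neighbour. Their main limit theorem (Theorem~4, in Section~3 of that paper) determines the covariance matrix of the centred table under $\mathcal H_0$ and shows that the associated quadratic form is asymptotically $\chi^2$ with $(K-1)^2$ degrees of freedom. The proof has three substantial parts. The covariance is found by expanding a product into sixteen terms and counting the ways in which two edges can meet. Its invertibility is deduced from a determinant formula, obtained by a Kronecker factorization and row reduction. Normality comes from the bound of \cite{rinott} for dependency graphs, which is based on Stein's method and forces the maximal degree of the nearest neighbour graph to be $o_P(n^{1/4})$. We are not aware of another proof in the literature.

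Degree conditions are common in this area. They appear in the null limit theorems of \cite{deb}, \cite{hs} and, very recently, \cite{chen}. For real $X$ and categorical $Y$, \cite{kim} work with adjacent order statistics instead. Nearest neighbour contingency tables are also used in spatial ecology; see \cite{dixon}.

Our argument belongs to a different tradition. \cite{dejong} treated degenerate quadratic forms as martingales. For the number of monochromatic edges in a randomly coloured graph, \cite{bdm} showed that normality is governed by four-cycles and not by degrees, and \cite{bfy} gave a martingale proof in which the order of the vertices is adapted to the graph. \cite{dette} obtain a martingale for a different two-sample statistic, by searching for neighbours only among earlier observations.

The objective of this paper is to replace the three parts above by one short lemma. We use the familiar fact that edge lengths decrease along the paths of a nearest neighbour graph \citep{eppstein}. If the sample is sorted by these lengths, every edge can be assigned to its later endpoint, and each observation is then tied to at most one earlier observation. The resulting martingale has a conditional variance which is a \emph{sum of independent variables}, so the fourth moment computations of the general theory are not needed. We conclude with the classical exponential argument for martingales \citep[see][]{brown}, which here takes a few lines and is given in full. Neither the ordering property nor the exponential argument is new; our contribution is to combine them for this statistic. Apart from elementary inequalities, the proof relies only on the law of large numbers and on the theorems of L\'evy and Slutsky.

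Section~\ref{sec:statistic} defines the statistic and Section~\ref{sec:testing} states the theorem. Section~\ref{sec:extensions} contains a complement on mutual nearest neighbours, which is not used in the proof of the theorem. All proofs are collected in Section~\ref{sec:proofs}.

Throughout, $|\cdot|$ is the Euclidean norm, $\|\cdot\|_F$ the Frobenius norm, $A'$ the transpose of $A$, and $\vect(A)$ the vector of its stacked columns. The imaginary unit is $\ii$. We write $E_X$ and $\Var_X$ for expectation and variance given all covariates. Constants $c$ depend only on $K$, and constants $c_a$ only on $a$; their values may change between lines.

\section{The test statistic}\label{sec:statistic}
Let $(X_i,Y_i)$, $i\geq1$, be i.i.d.\ copies of $(X,Y)$, where $X$ takes values in the separable metric space $(\mathcal H,d)$. Let $K\geq2$, $m=K-1$ and $p_k=P(Y=k)>0$ for all $k$. For $n\geq2$, denote by $N(i)$ the index of the nearest neighbour of $X_i$ among the other points of $X_1,\ldots,X_n$. As in \cite{hsg}, nearest neighbours are assumed throughout to be almost surely unique. In particular, the law of $X$ has no atoms.

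We call $i$ \emph{mutual} if $N(N(i))=i$, and then $\{i,N(i)\}$ is a \emph{mutual pair}. Let $W_n$ be the fraction of mutual indices, let $L_{j,n}=\#\{i\colon N(i)=j\}$ and let $L_n=\max_jL_{j,n}$. The contingency table and its margins are
$$
\widehat p_{k,l}=\frac1n\sum_{i=1}^n1\{Y_i=k,\,Y_{N(i)}=l\},\qquad
\widehat p_k=\sum_{l=1}^K\widehat p_{k,l},\qquad
\widehat q_l=\sum_{k=1}^K\widehat p_{k,l}.
$$
The test is based on
$$
P_n=\sqrt n\,\vect\big((\widehat p_{k,l}-\widehat p_k\widehat q_l)_{k,l=1}^m\big)
\qquad\text{and}\qquad \Sigma_n=\Var_X(P_n).
$$

We encode the labels by the centred vectors $Z_i=(1\{Y_i=k\}-p_k)_{k=1}^m$, which satisfy $|Z_i|^2\leq2$. Their covariance matrix $C$ has entries $C_{kl}=p_k(1\{k=l\}-p_l)$. Its smallest eigenvalue $\lambda$ is positive, since $z'Z_1$ takes values differing by $z_k$ on the events $\{Y_1=k\}$ and $\{Y_1=K\}$. Define the symmetric $m^2\times m^2$ matrix
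\begin{equation}\label{eq:gamma}
\Gamma_n\big((k_1,l_1),(k_2,l_2)\big)=C_{k_1k_2}C_{l_1l_2}+W_n\,C_{k_1l_2}C_{l_1k_2},
\end{equation}
and let $\widehat\Sigma_n$ be the same matrix with every $p_k$ replaced by $\widehat p_k$.

\section{Testing for independence}\label{sec:testing}
The following is the theorem of \cite{hsg}, with two of its assumptions removed.

\begin{Theorem}\label{thm:main}
Let $X$ and $Y$ be independent.

\noindent (i) It holds that $\Sigma_n=\Gamma_n+o_P(1)$.

\noindent (ii) Suppose that
\begin{equation}\label{eq:W}
P(W_n\leq1-b)\to1\quad\text{for some }b>0.
\end{equation}
Then $\Sigma_n$ and $\widehat\Sigma_n$ are invertible with probability tending to one, and
$$
P_n'\Sigma_n^{-1}P_n\convd\chi^2\big((K-1)^2\big),\qquad
P_n'\widehat\Sigma_n^{-1}P_n\convd\chi^2\big((K-1)^2\big).
$$
\end{Theorem}

\begin{Remark}
Multiplied out, the right-hand side of \eqref{eq:gamma} equals
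\begin{align*}
p_{k_1}p_{l_1}\Big[&\,p_{k_2}p_{l_2}(1+W_n)-p_{l_2}\big(1\{k_1=k_2\}+W_n1\{l_1=k_2\}\big)\\
&-p_{k_2}\big(1\{l_1=l_2\}+W_n1\{k_1=l_2\}\big)\\
&+1\{k_1=k_2,\,l_1=l_2\}+W_n1\{k_1=l_2,\,l_1=k_2\}\Big],
\end{align*}
which is the formula given by \cite{hsg}. They also impose a continuity condition in (i), which is vacuous under $\mathcal H_0$, and the restriction $L_n=o_P(n^{1/4})$ in (ii). We use neither.
\end{Remark}

\begin{Remark}
In the original statement $\Sigma_n$ is said to be invertible for large $n$. This has to be read as in (ii). Indeed, if $K\geq3$ and $W_n=1$, then the table is symmetric and $\Sigma_n$ is singular. For uniformly distributed $X$ this event has positive probability for every even $n$.
\end{Remark}

\section{An extension}\label{sec:extensions}
For continuous densities on Euclidean space the limit of $W_n$ is known and is at most $2/3$ \citep{schilling,henze}, so that \eqref{eq:W} holds. The next result shows that no Euclidean structure is needed.

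\begin{Proposition}\label{pr:mutual}
We have $EW_n\leq4/5$ for all $n\geq6$, and $\Var(W_n)\to0$.
\end{Proposition}

By Chebyshev's inequality, \eqref{eq:W} is therefore satisfied for every $b<1/5$.

\begin{Corollary}
The conclusions of Theorem~\ref{thm:main} hold whenever $X$ and $Y$ are independent and nearest neighbours are unique. Rejecting $\mathcal H_0$ when $P_n'\widehat\Sigma_n^{-1}P_n$ exceeds the $(1-\alpha)$-quantile of $\chi^2((K-1)^2)$ thus gives a test of asymptotic level $\alpha$ in every separable metric space.
\end{Corollary}

\section{Proofs}\label{sec:proofs}
\subsection{Proof of Theorem~\ref{thm:main}}
Given the covariates, the map $N$ is fixed and the labels $Y_i$ are i.i.d. We set
$$
r_i=d(X_i,X_{N(i)}),\qquad
\rho_n=\frac1{n^2}\#\{(i,j)\colon N(i)=N(j)\}=\frac1{n^2}\sum_{j=1}^nL_{j,n}^2,
$$
so that $1/n\leq\rho_n\leq1$. As $Y_{N(i)}$ and $Y_{N(j)}$ are conditionally independent unless $N(i)=N(j)$, any functions $g_j$ with $|g_j|\leq\gamma$, possibly depending on the covariates, satisfy
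\begin{equation}\label{eq:var}
\Var_X\Big(\frac1n\sum_{j=1}^ng_j(Y_{N(j)})\Big)\leq\gamma^2\rho_n.
\end{equation}

The first lemma is known in essence \citep{cover,hs}. We include the proof.

\begin{Lemma}\label{lem:rho}
It holds that $E\rho_n\to0$.
\end{Lemma}
\begin{proof}
If $N(i)=N(j)$, then $d(X_i,X_j)\leq r_i+r_j$. Hence
$$
E\rho_n\leq\frac1n+P\big(d(X_1,X_2)\leq r_1+r_2\big).
$$
By separability, $X_1$ lies almost surely in the support of its law, so every ball around $X_1$ eventually receives another observation. Thus $r_1\to0$, and likewise $r_2\to0$, almost surely. The probability above therefore tends to $P(X_1=X_2)$, which is zero because there are no atoms.
\end{proof}

The second lemma is the core of the argument. It concerns the vector
$$
S_n=\frac1{\sqrt n}\sum_{j=1}^n\vect\big(Z_jZ_{N(j)}'\big).
$$

\begin{Lemma}\label{lem:main}
Let $u\in\mathbb R^{m^2}$ be a function of the covariates with $|u|\leq a$. Then $E_X(u'S_n)=0$,
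\begin{equation}\label{eq:cov}
\Var_X(u'S_n)=u'\Gamma_nu\geq(1-W_n)\lambda^2|u|^2,
\end{equation}
and
\begin{equation}\label{eq:cf}
\big|E_X\,e^{\ii u'S_n}-e^{-u'\Gamma_nu/2}\big|\leq c_a\sqrt{\rho_n}.
\end{equation}
\end{Lemma}
\begin{proof}
We fix the covariates and write $u=\vect(A)$ with an $m\times m$ matrix $A$.

\emph{The martingale.} Renumber the observations so that $r_1\leq\cdots\leq r_n$. The labels remain i.i.d., and $S_n$, $W_n$ and $\rho_n$ do not change. We always have $r_{N(j)}\leq d(X_{N(j)},X_j)=r_j$, and by uniqueness equality holds only if $j$ is mutual. So $N(j)<j$ for every non-mutual $j$. We assign both edges of a mutual pair to its later member by putting
$$
A_j=\begin{cases}
A&\text{if $j$ is not mutual},\\
A+A'&\text{if $j$ is mutual and $N(j)<j$},\\
0&\text{if $j$ is mutual and $N(j)>j$}.
\end{cases}
$$
Then
$$
u'S_n=\frac1{\sqrt n}\sum_{j=1}^nZ_j'AZ_{N(j)}=\sum_{j=1}^nD_j,\qquad\text{where}\quad D_j=\frac1{\sqrt n}Z_j'A_jZ_{N(j)}.
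$$
Since $A_j=0$ unless $N(j)<j$, the $D_j$ are martingale differences for the filtration $\mathcal F_j=\sigma(Y_1,\ldots,Y_j)$. In particular $E_X(u'S_n)=0$. Moreover, $|D_j|\leq4a/\sqrt n$ and
$$
v_j:=E_X(D_j^2\mid\mathcal F_{j-1})=\frac1nZ_{N(j)}'A_j'CA_jZ_{N(j)}\in[0,16a^2/n].
$$
Thus $nv_j$ is a bounded function of $Y_{N(j)}$ alone. By \eqref{eq:var}, the sum $V=\sum_jv_j$ satisfies
\begin{equation}\label{eq:V}
0\leq V\leq16a^2\qquad\text{and}\qquad\Var_X(V)\leq c_a\rho_n.
\end{equation}

\emph{The variance.} Let $B=C^{1/2}AC^{1/2}$ and note that $nE_Xv_j=\|C^{1/2}A_jC^{1/2}\|_F^2$. There are $n(1-W_n)$ non-mutual indices and $nW_n/2$ mutual pairs, so
\begin{align*}
\Var_X(u'S_n)=E_XV&=(1-W_n)\|B\|_F^2+\tfrac12W_n\|B+B'\|_F^2\\
&=\tr(A'CAC)+W_n\tr(ACAC)=u'\Gamma_nu.
\end{align*}
The first line is at least $(1-W_n)\lambda^2\|A\|_F^2$. This proves \eqref{eq:cov}.

\emph{The characteristic function.} By Taylor's formula, $E_X(e^{\ii D_j}\mid\mathcal F_{j-1})$ and $e^{-v_j/2}$ are both within $c_an^{-3/2}$ of $1-v_j/2$. Let $U_0=1$ and $U_j=U_{j-1}e^{\ii D_j+v_j/2}$. The variable $U_{j-1}e^{v_j/2}$ is $\mathcal F_{j-1}$-measurable and bounded in modulus by $e^{8a^2}$. Therefore
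$$
|E_XU_j-E_XU_{j-1}|=\Big|E_X\Big[U_{j-1}e^{v_j/2}\big(E_X(e^{\ii D_j}\mid\mathcal F_{j-1})-e^{-v_j/2}\big)\Big]\Big|\leq c_an^{-3/2}.
$$
Summation over $j$ gives
$$
\big|E_X\,e^{\ii u'S_n+V/2}-1\big|\leq c_an^{-1/2}\leq c_a\sqrt{\rho_n}.
$$
By \eqref{eq:V}, replacing $V$ by its mean $u'\Gamma_nu$ changes the expectation by at most $e^{8a^2}E_X|V-E_XV|\leq c_a\sqrt{\rho_n}$. Multiplying by $e^{-u'\Gamma_nu/2}\leq1$, we obtain \eqref{eq:cf}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (i)]
The entries $\widehat p_{k,l}-\widehat p_k\widehat q_l$ are empirical covariances of indicators and are not affected by centring these indicators. Hence $P_n=S_n-R_n$, where
$$
R_n=\sqrt n\,\vect(\bar Z\widetilde Z'),\qquad\bar Z=\frac1n\sum_{j=1}^nZ_j,\qquad\widetilde Z=\frac1n\sum_{j=1}^nZ_{N(j)}.
$$
As a mean of bounded, centred i.i.d.\ vectors, $\bar Z$ satisfies $E_X|\bar Z|^4\leq c/n^2$. Applying \eqref{eq:var} to each coordinate of $\widetilde Z$, we get $E_X|\widetilde Z|^4\leq2E_X|\widetilde Z|^2\leq2m\rho_n$. By the Cauchy--Schwarz inequality,
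\begin{equation}\label{eq:R}
E_X|R_n|^2=nE_X\big(|\bar Z|^2|\widetilde Z|^2\big)\leq c\rho_n^{1/2}.
\end{equation}
By \eqref{eq:cov} we have $\Var_X(S_n)=\Gamma_n$, and the entries of this matrix are bounded by $2$. Another application of Cauchy--Schwarz yields
\begin{equation}\label{eq:Sigma}
\|\Sigma_n-\Gamma_n\|_F\leq c\rho_n^{1/4},
\end{equation}
which tends to zero in probability by Lemma~\ref{lem:rho}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (ii)]
On the event $\Omega_n=\{W_n\leq1-b\}$, the eigenvalues of $\Gamma_n$ are at least $b\lambda^2$ by \eqref{eq:cov}. Set $H_n=\Gamma_n^{-1/2}$ on $\Omega_n$ and $H_n=0$ elsewhere. For $t\in\mathbb R^{m^2}$ we apply \eqref{eq:cf} with $u=H_nt$ and $a=|t|/(\lambda\sqrt b)$. Since $u'\Gamma_nu=|t|^2$ on $\Omega_n$,
$$
\big|E\,e^{\ii t'H_nS_n}-e^{-|t|^2/2}\big|\leq c_aE\sqrt{\rho_n}+P(\Omega_n^c)\to0.
$$
So $H_nS_n$ converges in distribution to a standard normal vector in $\mathbb R^{m^2}$. The same holds for $H_nP_n$, because $H_n$ is bounded and $R_n\convP0$ by \eqref{eq:R} and Lemma~\ref{lem:rho}.

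Let $G_n$ be either $\Sigma_n$ or $\widehat\Sigma_n$. Then $G_n-\Gamma_n\convP0$, by part (i) in the first case and by the law of large numbers for the $\widehat p_k$ in the second. Consequently $H_nG_nH_n\convP I$. With probability tending to one, $H_n$ and $G_n$ are thus invertible and
$$
P_n'G_n^{-1}P_n=(H_nP_n)'(H_nG_nH_n)^{-1}(H_nP_n).
$$
By Slutsky's theorem, the right-hand side converges in distribution to $\chi^2(m^2)$.
\end{proof}

\begin{Remark}
The constant in \eqref{eq:Sigma} does not depend on $(p_1,\ldots,p_K)$. The theorem therefore also holds if $\widehat\Sigma_n$ is obtained by inserting the $\widehat p_k$ into the exact conditional covariance $\Sigma_n$ rather than into \eqref{eq:gamma}.
\end{Remark}

\subsection{Proof of Proposition~\ref{pr:mutual}}
Let $n\geq3$, let $M=nW_n/2$ be the number of mutual pairs, and let $M_j$ be their number after $X_j$ has been deleted. The deletion changes $N(i)$ only if $N(i)=j$. Hence
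$$
M_j=M-1\{j\text{ is mutual}\}+\nu_j,
$$
where $\nu_j$ counts the pairs which become mutual through the deletion. Such a new pair $\{h,i\}$ satisfies $N(h)\in\{i,j\}$ and $N(i)\in\{h,j\}$, and at least one of $N(h)$, $N(i)$ equals $j$.

\emph{The mean.} If a member of a new pair is mutual in the full sample, then its partner there is $j$. So at least one member, say $i$, is not mutual in the full sample. Moreover $j\in\{N(i),N(N(i))\}$, and $i$ and $j$ determine the pair. As there are $n-2M$ non-mutual indices, it follows that $\sum_j\nu_j\leq2(n-2M)$. Therefore
$$
\sum_{j=1}^nM_j\leq nM-2M+2(n-2M)=(n-6)M+2n.
$$
Take expectations and put $\delta_n=EW_n-4/5$. Since $EM_j=(n-1)EW_{n-1}/2$, the inequality becomes
$$
(n-1)\delta_{n-1}\leq(n-6)\delta_n.
$$
If $\delta_{n_0}>0$ for some $n_0\geq6$, then $\delta_n\geq\delta_{n_0}\prod_{k=n_0+1}^n\frac{k-1}{k-6}\to\infty$, which contradicts $W_n\leq1$.

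\emph{The variance.} For fixed $j$ the new pairs are disjoint, and each contains an index whose nearest neighbour was $j$. So $\nu_j\leq L_{j,n}$. Also $1\{j\text{ is mutual}\}\leq L_{j,n}$, and hence $|M-M_j|\leq L_{j,n}$. We now use the Efron--Stein inequality in the following form \citep[Theorem~3.1]{blm}: if $F$ is a bounded function of independent variables $X_1,\ldots,X_n$ and $F_j$ is a bounded function of all of them except $X_j$, then $\Var(F)\leq\sum_jE(F-F_j)^2$. Together with Lemma~\ref{lem:rho}, it gives
$$
\Var(W_n)\leq\frac4{n^2}\sum_{j=1}^nEL_{j,n}^2=4E\rho_n\to0.
$$
This completes the proof.\qed

\end{document}
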